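\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\fib}{\operatorname{fib}}
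\newcommand{\un}{\underline}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Higher Chow groups with archimedean modulus]
{Moving lemma for higher Chow groups with archimedean modulus
and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modulus condition on an additive higher Chow cycle keeps the cycle out
of a region that is bounded for a non-archimedean absolute value. We study
the corresponding condition at archimedean places. For a smooth
quasi-projective variety $X$ and a rationally convex compact set $C$ of its
complex points, we consider those higher Chow cycles which miss the product
of $C$ with the real unit cube. We prove that, with rational coefficients,
they compute the motivic cohomology of $X$ relative to the Betti cohomology
of $C$, in every codimension and every cubical degree.

As applications, we describe by algebraic cycles the rational algebraic
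$K$-theory of $X$ relative to the topological $K$-theory of $C$, and show
that the Betti class is the only rational obstruction to moving a higher
Chow cycle off $C$. For a number field $k$, the new groups give a rational
structure on $k\otimes\R$ whose determinant is the zeta value $\zeta_k(q)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A moving lemma replaces an algebraic cycle by an equivalent one in a better
position. In the lemmas of Chow \cite{Chow} and Bloch \cite{Bl1}, a better
position means a proper intersection with finitely many given subvarieties.
The theory of cycles with modulus asks for more: a cycle has to stay away
from a prescribed region altogether. This cannot always be arranged, and one
expects the cycles which do stay away to compute a relative cohomology
theory. The goal of this paper is to prove this expectation, with rational
coefficients, when the region is a compact set of complex points.

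The subject began with the additive Chow groups of Bloch and Esnault
\cite{BE}, which were extended to cycles of all dimensions by Park \cite{P}
and Krishna-Levine \cite{KL}. Krishna and Park \cite{KP} proved a moving
lemma for them on smooth projective varieties, and Binda and Saito \cite{BS}
generalized the definition to arbitrary effective divisors. The guiding
conjecture, as stated in \cite[(1.1)]{KP}, is that the additive higher Chow
groups of $X$ with modulus $m$ form a spectral sequence converging to the
homotopy groups of
\begin{equation}\label{eqn:nil}
\fib\left(K(X\times\Spec k[u])\to K(X\times\Spec k[u]/u^{m+1})\right).
\end{equation}
For comparisons of cycles with modulus and relative $K$-theory, mostly in
the Milnor range or for zero-cycles, see \cite{R, RS, Bi, GK}. Iwasa and Kai
\cite{IK} constructed Chern classes in all degrees.

The modulus condition can be read in terms of absolute values. Use the
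coordinates $t_i=1/(1-y_i)$ on the cube of \cite{KP}, so that its faces are
given by $t_i\in\{0,1\}$. If $X$ is projective, a cycle satisfying the
condition $M_{sum}$ of {\sl loc.\ cit.} has no point over a finite extension
of $k((u))$ in the region
\[
\textstyle\prod_i\max(1,|t_i|)<|u|^{-m-1}.
\]
This is a bounded neighborhood of the unit polydisc, which is the
non-archimedean convex hull of the vertices of the cube. At an archimedean
place, the convex hull of the vertices is the real cube $[0,1]^n$. We
therefore fix a compact set $C$ of complex points of $X$, and consider the
cycles on $\A^n\times X$ which miss $[0,1]^n\times C$. Their homology groups
are denoted by $\CH^q(X|C,n)$. For a complex variety, the counterpart of
\eqref{eqn:nil} is the fiber of the map from the algebraic $K$-theory of $X$
to the topological $K$-theory of $C$. When $X$ is a point, this is Karoubi's
relative $K$-theory of $\C$ \cite{Ka}.

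The paper is organized as follows. We define the cycle complex in
Section~\ref{section:CC}. In Section~\ref{section:BP}, we construct a cycle
class map to the motivic cohomology of $X$ relative to the Betti cohomology
of $C$. Sections~\ref{section:Pre}, \ref{section:MC} and \ref{section:ML}
are devoted to our main result, Theorem~\ref{thm:main}. It says that this
map is rationally an isomorphism if $X$ is smooth and quasi-projective and
$C$ is rationally convex. The modulus $C$ is fixed, there is no restriction
on $q$ or $n$, and the cycle complex is not sheafified.

Section~\ref{section:App} contains the applications. With rational
coefficients, we obtain a long exact sequence
\[
\cdots\to H_B^{2q-n-1}(C)\to\CH^q(X|C,n)\to\CH^q(X,n)\to
H_B^{2q-n}(C)\to\cdots,
\]
and we identify $\bigoplus_q\CH^q(X|C,n)$ with the $n$-th relative
$K$-group. We also obtain the analogues of the moving lemma and of the
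contravariant functoriality of \cite{KP}, and a statement about cycles
without real points. In Section~\ref{section:Rem}, we compute the groups for
a number field. There the formulas of Euler and Borel for zeta values become
a single statement about one group of cycles.

Our method adapts Levine's proof \cite{Le1} of Bloch's Riemann-Roch theorem,
in which higher classes are turned into vector bundles on a scheme glued from
cubes, and then into degeneracy loci. We glue each coordinate line to a nodal
curve, and produce the vector bundles by a ramified reparametrization and the
excision theorem of Suslin and Wodzicki \cite{SW}. The degeneracy loci are
kept away from $C$ by the Oka principle for Banach algebras \cite{Tay}. The
use of an Oka principle to control Chern cycles goes back to Cornalba and
Griffiths \cite{CG}, and the case $n=0$ of our criterion for moving a cycle
off $C$ is close to their circle of ideas. The real cube appears in the
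regulator formula of Kerr, Lewis and M\"uller-Stach \cite{KLM}, where the
cycles are required to meet it properly. We know of no earlier study of the
complex of cycles which miss it.

There are two limitations. First, our results concern the archimedean places
only, and they do not prove the conjecture about \eqref{eqn:nil}. Second, they
have rational coefficients. The exact sequence above is false integrally (see
\S\ref{subsection:integral}), and we do not construct an integral spectral
sequence.

Throughout this paper, $k$ is a field of characteristic zero, and a
$k$-scheme is separated and of finite type. The letter $X$ denotes a smooth
equi-dimensional quasi-projective $k$-scheme. For an abelian group $A$, we
write $A_\Q=A\otimes\Q$.

\section{Higher Chow groups with archimedean modulus}\label{section:CC}
In this section, we define our cycle complexes and prove two elementary facts
about them.

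Fix a finite set $\Sigma$ of embeddings $k\to\C$ which is stable under complex
conjugation. For a $k$-scheme $T$, put
$T_\Sigma=\coprod_{\tau\in\Sigma}T\otimes_{k,\tau}\C$. Let $T(\Sigma)$ be its
space of complex points with the Euclidean topology. Complex conjugation acts
on it. All compact subsets $C\subset T(\Sigma)$ are assumed to be stable under
this action. We say that a closed subset $W\subset T$ {\sl misses} $C$ if
$W(\Sigma)\cap C=\emptyset$. When $k=\C$, we take for $\Sigma$ the identity and
its conjugate, and identify $C$ with its part in $T(\C)$.

\subsection{Modulus conditions}
\begin{defn}\label{defn:modulus}
Let $T$ be a quasi-projective $k$-scheme. A compact subset
$C\subset T(\Sigma)$ is an {\sl archimedean modulus} on $T$ if there is a
section $s$ of an ample line bundle $L$ on $T$ such that
\begin{enumerate}
\item the open set $U=\{s\neq0\}$ is affine and $C\subset U(\Sigma)$;
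\item (Rational convexity) for each $x\in U(\Sigma)\setminus C$, some regular
function on $U_\Sigma$ vanishes at $x$ and has no zero on $C$.
\end{enumerate}
\end{defn}

\begin{exm}\label{exm:moduli}
$(1)$ Suppose that $U=\{s\neq0\}$ is affine, and embed it as a closed subscheme
of an affine space. The points of $U(\Sigma)$ whose coordinates have absolute
values at most $R$ form an archimedean modulus. As $R$ grows, these sets
exhaust $U(\Sigma)$.

$(2)$ Let $k=\R$ and let $T\subset\P^N$ be closed. Then $T(\R)$ is an
archimedean modulus, with $s=\sum x_i^2$. Indeed, at a non-real point of $U$
some real regular function takes a non-real value.

$(3)$ If $T=\Spec k$, then $T(\Sigma)=\Sigma$ is an archimedean modulus.
\end{exm}

\subsection{The cycle complex}
Put $\square=\A^1$ and $I=[0,1]\subset\C$. A {\sl face} of $\square^n$ is given
by setting some of the coordinates $t_1,\dots,t_n$, possibly none, equal to $0$
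or $1$. Fix an integer $q\ge0$, a compact set $C\subset X(\Sigma)$, and a finite
collection $\sW$ of irreducible locally closed subsets of $X$ which contains
the components of $X$.

\begin{defn}\label{defn:complex}
A closed subset $W\subset\square^n\times X$ is {\sl admissible} if
\begin{enumerate}
\item (Good position) $\codim_{F\times Y}(W\cap(F\times Y))\ge q$ for all
faces $F$ and all $Y\in\sW$;
\item (Modulus condition) $W$ misses $I^n\times C$.
\end{enumerate}
Let $\un z^q_\sW(X|C,n)$ be the free abelian group on the irreducible
admissible subsets of codimension $q$.
\end{defn}

Call a morphism $f:\square^m\to\square^n$ {\sl allowable} if it is defined over
$\Q$, sends $I^m$ into $I^n$, and maps each face flatly to some face. Inverse
images under such a map preserve admissibility. So the intersection-theoretic
pull-back $f^*$ is defined on the groups $\un z^q_\sW(X|C,-)$, and is functorial
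in $f$. Face inclusions, projections, permutations of coordinates, the maps
$t\mapsto1-t$ and $(t_1,t_2)\mapsto t_1t_2$, and their products are allowable.
Hence $n\mapsto\un z^q_\sW(X|C,n)$ is an extended cubical abelian group in the
sense of \cite[\S1]{Le2}.

Let $z^q_\sW(X|C,\bullet)$ be its quotient by the degenerate cycles, with the
boundary $\partial=\sum_i(-1)^i(\partial_i^0-\partial_i^1)$. Here
$\partial_i^\epsilon$ is the restriction to $\{t_i=\epsilon\}$. We set
\[
\CH^q_\sW(X|C,n)=H_n\left(z^q_\sW(X|C,\bullet)\right).
\]
We drop $\sW$ if it consists only of the components of $X$. For $C=\emptyset$ we
then recover Bloch's groups $\CH^q(X,n)$.

A cycle $z\in\un z^q_\sW(X|C,n)$ is {\sl periodic} in $t_i$ if
$\partial_i^0z=\partial_i^1z$. It is {\sl strict} if $\partial_i^\epsilon z=0$
for all $i$ and $\epsilon$.

\begin{lem}\label{lem:normal}
Every class in $\CH^q_\sW(X|C,n)$ is represented by a strict cycle. A strict
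cycle $z$ represents zero if and only if $z=\partial_1^0w$ for some
$w\in\un z^q_\sW(X|C,n+1)$ whose other faces all vanish.
\end{lem}
\begin{proof}
This is the normalization theorem, which holds for every extended cubical
abelian group \cite[Lemma~1.6]{Le2}.
\end{proof}

We shall reparametrize the cubes by the polynomial $\phi(t)=3t^2-2t^3$. It maps
$I$ onto $I$, and
\begin{equation}\label{eqn:phi}
\phi(t)=t^2(3-2t),\qquad \phi(t)-1=-(t-1)^2(2t+1).
\end{equation}
Let $\Phi:\square^n\to\square^n$ apply $\phi$ to every coordinate, and let
\begin{equation}\label{eqn:h}
h:\square\times\square^n\to\square^n,\qquad h(a,t)=at+(1-a)\Phi(t).
\end{equation}

\begin{lem}\label{lem:Phi}
The maps $\Phi$ and $h$ are allowable. If $z$ is strict, then so is $\Phi^*z$,
and the two have the same class in $\CH^q_\sW(X|C,n)$.
\end{lem}
\begin{proof}
For every value of $a$, the polynomial $at+(1-a)\phi(t)$ fixes $0$ and $1$. In
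particular, it is not constant. So $h$ maps each face to a face with
equi-dimensional fibers, and hence flatly. It sends $I^{n+1}$ into $I^n$ by
convexity. The faces of $h^*z$ at $a=0$ and $a=1$ are $\Phi^*z$ and $z$. Its other
faces are pull-backs of faces of $z$, so they vanish. Thus
$\partial(h^*z)=\pm(\Phi^*z-z)$.
\end{proof}

\section{Basic properties of relative motivic cohomology}\label{section:BP}
We now introduce the cohomology theory that our cycles will compute, and define
the cycle class map. All complexes are taken in the derived $\infty$-category
of $\Q$-vector spaces, so that homotopy fibers are functorial.

\subsection{Relative cohomology}
For a $k$-scheme $T$, let $\sM(T)=R\Gamma_{cdh}(T,\Q(q))$ be its motivic
cohomology complex \cite{SV}. We write $H^i(T)$ for its cohomology and
$H^i_W(T)$ for the cohomology with supports in a closed subset $W$. For a compact
set $C\subset T(\Sigma)$, let $\sB(C)$ be the part of the sheaf cohomology complex
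$R\Gamma(C,(2\pi i)^q\Q)$ which is invariant under conjugation, acting on both
the space and the coefficients. We write $H^i_B(C)$ for its cohomology.

Since Betti cohomology satisfies cdh descent, the Betti realization on smooth
schemes extends to all $k$-schemes. It gives a map $\sM(T)\to\sB(C)$, and we put
\[
\sM(T|C)=\fib\left(\sM(T)\to\sB(C)\right),\qquad H^i(T|C)=H^i(\sM(T|C)).
\]
These are contravariant in the pair $(T,C)$, and there is an exact sequence
\begin{equation}\label{eqn:rel}
H^{i-1}(T)\to H^{i-1}_B(C)\to H^i(T|C)\to H^i(T)\to H^i_B(C).
\end{equation}
If a closed subset $W$ misses $C$, the map $\sM(T|C)\to\sM(T\setminus W|C)$ has
the same fiber as $\sM(T)\to\sM(T\setminus W)$. This gives an exact sequence
\begin{equation}\label{eqn:loc}
H^{i-1}(T\setminus W|C)\xrightarrow{\delta}H^i_W(T)\to H^i(T|C)\to
H^i(T\setminus W|C).
\end{equation}

We use the following standard facts.
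\begin{enumerate}
\item[(P1)] (Homotopy invariance) The map
$H^i(T|C)\to H^i(\square\times T|I\times C)$ is an isomorphism, because this
holds for $\sM$ and for $\sB$.
\item[(P2)] (Purity) If $T$ is smooth and $\codim_TW\ge q$, then $H^i_W(T)=0$ for
$i<2q$, and $H^{2q}_W(T)$ is the space of $\Q$-cycles of codimension $q$ supported
on $W$. This is compatible with the pull-back of cycles whenever the inverse
image of $W$ has codimension at least $q$.
\item[(P3)] (Chern character) There is a natural ring isomorphism
\[
\ch:KH_0(T)_\Q\xrightarrow{\ \sim\ }\textstyle\bigoplus_jH^{2j}_{cdh}(T,\Q(j)),
\]
where $KH$ is homotopy $K$-theory. On vector bundles it is given by the usual
polynomials in the Chern classes, and its Betti realization is the topological
Chern character. See \cite{Ha} and \cite[\S14]{CD}.
\end{enumerate}

\subsection{The nodal curve}
Let $\sN=\Spec\{f\in k[t]\mid f(0)=f(1)\}$ be the curve obtained from $\square$ by
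identifying $0$ and $1$. Let $\nu\in\sN$ be the node, and let $S\subset\sN(\C)$ be
the image of $I$, which is a circle.

\begin{lem}\label{lem:MV}
Let $V\subset\sN\times T$ be an open subset with $S\times C\subset V(\Sigma)$. Let
$\wt V\subset\square\times T$ be its inverse image and $V_\nu\subset T$ its fiber
over $\nu$. There is a natural fiber sequence
\[
\sM(V|S\times C)\to\sM(\wt V|I\times C)\xrightarrow{i_0^*-i_1^*}\sM(V_\nu|C).
\]
\end{lem}
\begin{proof}
The finite map $\wt V\to V$ is an isomorphism outside $V_\nu$, and the inverse
image of $V_\nu$ consists of two copies of it. So cdh descent gives such a
sequence for $\sM$. The quotient map $I\times C\to S\times C$ gives a compatible one
for $\sB$. Now take the fibers.
\end{proof}

We denote the connecting map of this sequence by
\[
\sigma:H^{i-1}(V_\nu|C)\to H^i(V|S\times C).
\]
For $V=\sN\times T$ we have $i_0^*=i_1^*$ by (P1). So $\sigma$ identifies
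$H^{i-1}(T|C)$ with the kernel of the restriction from $\sN\times T$ to
$\nu\times T$, naturally in $(T,C)$. Put
\[
T_n=\sN^n\times X,\qquad C_n=S^n\times C,
\]
and let $P_n\subset H^{2q}(T_n|C_n)$ be the common kernel of the restrictions to
the $n$ subschemes $\{t_i=\nu\}$. By induction on $n$, we obtain
\begin{equation}\label{eqn:Pn}
\sigma^n:H^{2q-n}(X|C)\xrightarrow{\ \sim\ }P_n.
\end{equation}
The maps $\Phi$ and $h$ of \eqref{eqn:h} descend to maps $T_n\to T_n$ and
$\square\times T_n\to T_n$. Hence, by (P1),
\begin{equation}\label{eqn:Phi-id}
\Phi^*={\rm Id}\quad\text{on }H^*(T_n|C_n).
\end{equation}

\subsection{The cycle class map}
Call a closed subset $W\subset\square^a\times T_n$ {\sl admissible} if its inverse
image $\wt W\subset\square^{a+n}\times X$ is admissible.

\begin{lem}\label{lem:purity}
If $W\subset\square^a\times T_n$ is admissible, then $H^i_W(\square^a\times T_n)=0$
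for $i<2q$. Moreover, pull-back identifies $H^{2q}_W(\square^a\times T_n)$ with the
space of $\Q$-cycles of codimension $q$ supported on $\wt W$ and periodic in the
last $n$ coordinates.
\end{lem}
\begin{proof}
We use induction on $n$, for all $a$ at once. The case $n=0$ is (P2). For $n>0$,
apply Lemma~\ref{lem:MV}, with the empty compact set, to the first factor $\sN$
of $\square^a\times T_n$ and to the complement of $W$. This gives a long exact
sequence
\[
\cdots\to H^i_W(\square^a\times T_n)\to H^i_{W'}(\square^{a+1}\times T_{n-1})
\xrightarrow{i_0^*-i_1^*}H^i_{W_\nu}(\square^a\times T_{n-1})\to\cdots,
\]
where the inverse image $W'$ and the fiber $W_\nu$ are admissible. By induction,
the first term vanishes for $i<2q$, and for $i=2q$ it is the kernel of
$i_0^*-i_1^*$.
\end{proof}

The image in $\square^a\times T_n$ of an admissible subset
$Z\subset\square^{a+n}\times X$ is admissible. Indeed, its inverse image is the
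union of copies of the sets $Z\cap(F\times X)$, each placed on a face parallel
to $F$. By Lemma~\ref{lem:purity} and \eqref{eqn:loc}, every
$z\in\un z^q_\sW(X|C,a+n)_\Q$ which is periodic in the last $n$ coordinates
therefore has a class
\[
[z]\in H^{2q}(\square^a\times T_n|I^a\times C_n).
\]
These classes are compatible with restrictions to faces and with pull-backs by
projections.

\begin{prop}\label{prop:cl}
Sending a strict cycle $z$ to $[z]\in P_n$ defines a homomorphism
\[
\cl:\CH^q_\sW(X|C,n)_\Q\to P_n\simeq H^{2q-n}(X|C).
\]
\end{prop}
\begin{proof}
The class $[z]$ lies in $P_n$ because the faces of $z$ vanish. Suppose that
$z=\partial_1^0w$ as in Lemma~\ref{lem:normal}. Then $w$ is periodic in the last
$n$ coordinates, and $[w]\in H^{2q}(\square\times T_n|I\times C_n)$ restricts to $[z]$
at $0$ and to zero at $1$. Hence $[z]=0$ by (P1).
\end{proof}

For $C=\emptyset$, this is the construction of the cycle class in \cite{Bl2}.

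\section{Preliminaries for the moving lemma}\label{section:Pre}
This section and the next two prove the following result.

\begin{thm}\label{thm:main}
Let $X$ be smooth and quasi-projective over $k$, and let $C$ be an archimedean
modulus on $X$. Then for every $\sW$ and all $q,n\ge0$, the cycle class map
\[
\cl:\CH^q_\sW(X|C,n)_\Q\to H^{2q-n}(X|C)
\]
is an isomorphism.
\end{thm}

We begin with two reductions. If $q=0$, both sides vanish for $n>0$, and for
$n=0$ both are spanned freely by the components of $X$ which miss $C$. So we
assume $q\ge1$.

Next, suppose that $\sqrt{-1}\notin k$. Put $k'=k(\sqrt{-1})$, and let $\Sigma'$ be
the set of all extensions of the elements of $\Sigma$ to $k'$. Then
$X_{k'}(\Sigma')\to X(\Sigma)$ is a trivial double covering, and the inverse image
$C'$ of $C$ is an archimedean modulus. With rational coefficients, the cycle
complex, the motivic cohomology and the Betti cohomology attached to $(X,C)$ are
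the ${\rm Gal}(k'/k)$-invariants of those attached to $(X_{k'},C')$. By
\eqref{eqn:rel}, the same holds for $H^*(X|C)$. Since $\cl$ commutes with base
change, it suffices to prove the theorem over $k'$.

{\sl Until the end of Section~\ref{section:ML}, we assume that
$\sqrt{-1}\in k$.} Every conjugation-stable set is then the disjoint union of two
conjugate halves. We replace $\Sigma$ by the set of those $\tau$ with
$\tau(\sqrt{-1})=i$, replace each compact set by the corresponding half, and
forget about conjugation. This changes neither the cycle complex nor $\sB(C)$.
The elements of $\Sigma$ now define pairwise inequivalent absolute values with
completion $\C$. So $k$ is dense in $\C^\Sigma$ by weak approximation.

\subsection{Approximation}
We recall the theorem of Arens and Novodvorskii (see \cite{Tay}). If $B$ is a
commutative unital complex Banach algebra with maximal ideal space $C$, then the
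Gelfand transform induces isomorphisms
\begin{equation}\label{eqn:AN}
K_0(B)\xrightarrow{\ \sim\ }KU^0(C),\qquad
\pi_0(GL(B))\xrightarrow{\ \sim\ }KU^{-1}(C).
\end{equation}

\begin{lem}\label{lem:Runge}
Let $C$ be an archimedean modulus on $T$, and let $U=\Spec A$ be as in
Definition~\ref{defn:modulus}.
\begin{enumerate}
\item Let $E$ be a vector bundle of rank $r$ on $U$ with $[E|_C]=r$ in $KU^0(C)$.
Then for some $c\ge0$, the bundle $E\oplus\sO^c$ has $r+c$ sections over $U$ which
are linearly independent at every point of $C$.
\item The group $KU^{-1}(C)$ is generated by square matrices over $A$ which are
invertible at every point of $C$.
\item If a closed subset $Z\subset U$ misses $C$, then some $f\in A$ vanishes on $Z$
and has no zero on $C$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $C\neq\emptyset$. Let $B$ be the uniform closure, in the algebra
of continuous functions on $C$, of the fractions $a/f$, where $a,f\in A$ and $f$ has
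no zero on $C$. Since $k$ is dense in $\C^\Sigma$, the algebra $B$ contains all
regular functions on $U_\Sigma$, and the inverses of those which have no zero on
$C$. A character of $B$ thus defines a point $x\in U(\Sigma)$, and it is determined
by $x$. No function which is invertible in $B$ vanishes at $x$, so $x\in C$ by
rational convexity. Hence $C$ is the maximal ideal space of $B$.

In $(1)$, the module $(E(U)\oplus A^c)\otimes_AB$ is free for some $c$ by
\eqref{eqn:AN}. Write the elements of a basis as $B$-linear combinations of sections
over $U$. Approximate the coefficients by fractions with a common denominator $f$,
and multiply by $f$. If the approximation is close enough, the resulting sections
are independent on the compact set $C$.

In $(2)$, every class is represented by an element of some $GL_r(B)$ by
\eqref{eqn:AN}, and hence by a nearby matrix $g/f$ with $g\in M_r(A)$. Its class is
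$[g]-r[f]$.

In $(3)$, let $f_1,\dots,f_m$ generate the ideal of $Z$. They have no common zero on
$C$, so $\sum b_jf_j=1$ with $b_j\in B$. Approximate the $b_j$ by fractions and clear
the denominators.
\end{proof}

\begin{lem}\label{lem:stable}
Let $C$ be an archimedean modulus on $X$. Then $C_n$ is an archimedean modulus on
every open subset $V\subset T_n$ whose complement misses $C_n$.
\end{lem}
\begin{proof}
If $b\in\C\setminus I$, then $(t-b)(t-1+b)$ is a function on $\sN_\C$ which vanishes
at $b$ and has no zero on $S$. So $C_n$ is rationally convex in the affine scheme
$U'=\sN^n\times U$. The pull-back of $L$ to $T_n$ is ample, and this proves the lemma
for $V=T_n$.

In general, Lemma~\ref{lem:Runge}(3) gives $f\in\sO(U')$ which vanishes on
$U'\setminus V$ and has no zero on $C_n$. For large $m$, the product $s^mf$ extends to
a section of $L^m$ on $T_n$ whose non-vanishing locus is $U'_f\subset V$. The set $C_n$
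is still rationally convex in $U'_f$.
\end{proof}

\subsection{From homotopy $K$-theory to vector bundles}
Property (P3) turns cohomology classes into classes in $KH_0$. On a singular scheme
these need not come from vector bundles. This is the reason for introducing
$\Phi$.

We recall the excision theorem of Suslin and Wodzicki \cite[Theorem~C]{SW} in the
form that we need. Let $J$ be a commutative ring without unit. Suppose that for any
$a_1,\dots,a_m\in J$ there are $b_1,\dots,b_m,c,d\in J$ such that $a_j=b_jcd$, and
such that $c$ and $cd$ have the same annihilator in $J$. Then the relative $K$-theory
$K(A,J)$ does not depend on the ring $A$ which contains $J$ as an ideal.

\begin{prop}\label{prop:KH}
Let $V\subset T_n$ be open and let $\xi\in KH_0(V)$. For large $e$, the class
$(\Phi^e)^*\xi\in KH_0(\Phi^{-e}V)$ lies in the image of $K_0(\Phi^{-e}V)$.
\end{prop}
\begin{proof}
Let $R$ be the colimit of $k[t]\xrightarrow{\phi^*}k[t]\xrightarrow{\phi^*}\cdots$.
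It is a domain. Let $g_e\in R$ be the image of $t(t-1)$ from the $e$-th term. By
\eqref{eqn:phi}, we have $g_e\in g_{e+1}^2R$. Put $J=\bigcup_eg_eR$ and $R'=k+J$. Then
$R/J=k\times k$, and $R'$ is the colimit of the rings $\sO(\sN)$ under $\phi^*$.

\smallskip\noindent
{\bf Claim:} \emph{Let $A_0$ be a filtered colimit of smooth $k$-algebras and let
$f\in A_0\otimes R'^{\otimes n}$. Then $K\to KH$ is an equivalence on
$(A_0\otimes R'^{\otimes n})_f$.}

\smallskip
For $n=0$, this follows from the homotopy invariance of the $K$-theory of regular
rings. For $n>0$, put $A=A_0\otimes R'^{\otimes(n-1)}$, and let $\bar f\in A$ be the
reduction of $f$ modulo $J$. The rings $(A\otimes R')_f\subset(A\otimes R)_f$ share the
ideal $J'=(A\otimes J)_f$, and the quotients are $A_{\bar f}$ and
$A_{\bar f}\times A_{\bar f}$. Any finite subset of $J'$ lies in $g_e^2J'$ for large
$e$, and $g_e$ is not a zero divisor. So $J'$ satisfies the hypothesis of the excision
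theorem, with $c=d=g_e$. Hence $K$ takes this square of four rings to a homotopy
Cartesian square. So does $KH$, by \cite{We}. By induction, $K\to KH$ is an
equivalence on $(A\otimes R)_f$ and on the two quotients. This proves the Claim.

The limit $V_\infty$ of the schemes $\Phi^{-e}V$, along the affine transition maps
$\Phi$, is a quasi-compact open subset of $\Spec(R'^{\otimes n})\times X$. By the Claim
and Zariski descent, $K_0(V_\infty)\simeq KH_0(V_\infty)$. Both theories take such
limits of schemes to colimits \cite{TT}, and the proposition follows.
\end{proof}

\section{Moving lemma for cohomology classes}\label{section:MC}
In this section, we show that relative cohomology classes of degree $2q$ are
supported on admissible subsets. The first statement does not involve cubes, and
allows arbitrary singularities.

\begin{prop}\label{prop:move}
Let $C$ be an archimedean modulus on a quasi-projective $k$-scheme $T$, and let $\sY$
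be a finite collection of irreducible locally closed subsets of $T$. Let
$\alpha\in H^{2q}(T|C)$. Suppose that its image $\bar\alpha\in H^{2q}(T)$ equals the
total Chern character $\ch(\xi)$ of some $\xi\in K_0(T)_\Q$. Then there is a closed
subset $W\subset T$ such that
\begin{enumerate}
\item $W$ misses $C$, and $\codim_Y(W\cap Y)\ge q$ for all $Y\in\sY$;
\item $\alpha$ vanishes in $H^{2q}(T\setminus W|C)$.
\end{enumerate}
\end{prop}
\begin{proof}
Call a class in $H^{2q}(T|C)$ {\sl movable} if such a $W$ exists. Since (1) is
preserved by finite unions, the movable classes form a $\Q$-subspace. Let $L$, $s$
and $U$ be as in Definition~\ref{defn:modulus}. Passing to a power, we may assume
that $L$ is globally generated. Call a vector bundle of rank $r$ on $T$ {\sl framed}
if it is globally generated and has global sections $e_1,\dots,e_r$ which are
independent at every point of $C$. For example, $L$ is framed by $s$.

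\smallskip\noindent
{\bf Claim (1):} \emph{Let $E$ be framed by $e_1,\dots,e_r$, let $1\le j\le r$, and put
$l=r-j+1$. For any finite collection $\sY$, there are global sections
$e'_1,\dots,e'_l$, arbitrarily close to $e_1,\dots,e_l$ on $C$, whose locus of linear
dependence misses $C$ and meets each $Y\in\sY$ in codimension at least $j$.}

\smallskip
Choose a finite-dimensional subspace $\Gamma\subset H^0(T,E)$ which generates $E$ and
contains the $e_i$. The evaluation $Y\times\Gamma^l\to E^{\oplus l}|_Y$ is a surjection
of vector bundles, and the $r\times l$ matrices of rank less than $l$ have codimension
$j$. So the pairs $(y,v)\in Y\times\Gamma^l$ with $v$ dependent at $y$ form a closed
subset of codimension $j$. It follows that the codimension condition holds for all
$v$ in a dense open subset $\Omega\subset\Gamma^l$. Pick $v\in\Omega(k)$, and put
$e=(e_1,\dots,e_l)$. Then $e'=e+\epsilon(v-e)$ lies in $\Omega$ for all but finitely
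many $\epsilon\in\Q$. For small $\epsilon$, it is close to $e$ on $C$, and hence
independent there. This proves Claim (1).

\smallskip\noindent
{\bf Claim (2):} \emph{The class $\bar\alpha$ is the image of a movable class.}

\smallskip
First consider a product $c_{j_1}(E_1)\cdots c_{j_m}(E_m)$ of Chern classes of framed
bundles, with all $j_a\ge1$ and $\sum j_a=q$. We may assume that
$j_a\le{\rm rank}\,E_a$, since the product is zero otherwise. Apply Claim (1) to $E_1$
and $\sY$, and let $W_1$ be the locus obtained. Then apply it to $E_2$ and the
components of the sets $W_1\cap Y$, and so on. Outside $W_a$, the bundle $E_a$ has a
trivial subbundle of corank $j_a-1$, so $c_{j_a}(E_a)$ vanishes there. The product
therefore lifts to $H^{2q}_W(T)$, where $W=\bigcap_aW_a$ satisfies (1). By
\eqref{eqn:loc}, it is the image of a movable class.

It is now enough to write $\bar\alpha$ as a linear combination of such products. Every
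vector bundle on $T$ is a quotient of a sum of copies of some $L^{-a}$. Hence we can
write
\[
N\xi=[E]-r[L^{-a}]
\]
for an integer $N\ge1$ and a vector bundle $E$. Its rank is $r$, because
$\ch_0(\xi)=0$. By \eqref{eqn:rel}, the class $\ch(\xi)=\bar\alpha$ vanishes in the Betti
cohomology of $C$. Since $L|_C$ is trivial, it follows that $[E|_C]-r$ is torsion in
$KU^0(C)$. Replacing $N$ by a multiple, we may assume that it is zero.

By Lemma~\ref{lem:Runge}(1), after adding copies of $L^{-a}$ to $E$, we may assume that
$E$ has $r$ sections over $U$ which are independent on $C$. For large $m$, their
products with $s^m$ extend to $T$, and $E'=E\otimes L^m$ is globally generated. So $E'$
is framed. Finally,
\[
N\bar\alpha=\ch_q\left([E'][L]^{-m}-r[L]^{-a}\right)
\]
is a homogeneous polynomial of degree $q\ge1$ in $c_1(L)$ and the $c_j(E')$. This proves
Claim (2).

\smallskip\noindent
{\bf Claim (3):} \emph{The image of $H_B^{2q-1}(C)$ in $H^{2q}(T|C)$ consists of movable
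classes.}

\smallskip
For $r\ge q$, let $M$ be the affine space of $r\times(r-q+1)$ matrices. Let $D\subset M$
be the cone of matrices whose rank is not maximal. It is irreducible of codimension
$q$. Let $x$ be the Betti class of degree $2q-1$ on $M\setminus D$ with residue $[D]$. Its
pull-back to $GL_r(\C)$, by the projection to the first $r-q+1$ columns, generates the
primitive classes of degree $2q-1$. So it is a non-zero multiple of that component of
the odd Chern character. By Lemma~\ref{lem:Runge}(2), the space $H_B^{2q-1}(C)$ is
therefore spanned by the classes $g^*x$, where $r\ge q$ and $g\in M_r(\sO(U))$ is
invertible on $C$. By \eqref{eqn:rel}, it suffices to find a $W$ satisfying (1) such
that $g^*x$ comes from $H^{2q-1}(T\setminus W)$.

For large $m$, the matrices $s^mg$ and $s^m\cdot{\rm Id}$ have their entries in
$H^0(T,L^m)$, and the columns of each of them frame $(L^m)^{\oplus r}$. Apply Claim (1)
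with $j=q$ to these two frames. We obtain two $r\times(r-q+1)$ matrices $e',e''$ of
sections of $L^m$. Let $W$ be the union of their loci of dependence. It satisfies (1),
and we have a morphism
\[
\psi=(e':e''):T\setminus W\to Q:=\P(M\oplus M)\setminus(D_1\cup D_2),
\]
where $D_1$ and $D_2$ are the projectivizations of $D\times M$ and $M\times D$.

The subvarieties $D_1$ and $D_2$ have the same degree, so they are rationally
equivalent. Hence there is a motivic class $\eta\in H^{2q-1}(Q)$ with residue
$[D_1]-[D_2]$. A Betti class of positive degree on $(M\setminus D)^2$ is determined by its
residue, because $M\times M$ is contractible. So the Betti class of $\eta$ pulls back to
$pr_1^*x-pr_2^*x$ on $(M\setminus D)^2$.

On $C$, the map $\psi$ lifts to $(e'/s^m,e''/s^m):C\to(M\setminus D)^2$. The first
component is close to the first $r-q+1$ columns of $g$, and the second is close to a
constant. Close maps on a compact set are homotopic. Hence $\psi^*\eta$ restricts to
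$g^*x$ on $C$, which proves Claim (3).

\smallskip
The proposition follows from Claims (2) and (3) and the sequence \eqref{eqn:rel}.
\end{proof}

\begin{cor}\label{cor:move}
Let $C$ be an archimedean modulus on $X$. Let $V\subset T_n$ be the complement of an
admissible closed subset, and let $\alpha\in H^{2q}(V|C_n)$. Then there are an integer
$e$ and an admissible closed subset $W\subset T_n$, with
$T_n\setminus W\subset\Phi^{-e}V$, such that $(\Phi^e)^*\alpha$ vanishes in
$H^{2q}(T_n\setminus W|C_n)$.
\end{cor}
\begin{proof}
By (P3), we have $\bar\alpha=\ch(\xi)$ for some $\xi\in KH_0(V)_\Q$. By
Proposition~\ref{prop:KH}, we can choose $e$ such that $(\Phi^e)^*\xi$ comes from
$K_0(V')_\Q$, where $V'=\Phi^{-e}V$. The complement of $V'$ is admissible because $\Phi$
is allowable. So $C_n$ is an archimedean modulus on $V'$ by Lemma~\ref{lem:stable}.

Let $\sY$ consist of the non-empty intersections of $V'$ with the images of the sets
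$F\times Y$, where $F$ is a face and $Y\in\sW$. Proposition~\ref{prop:move}, applied to
$(\Phi^e)^*\alpha$, gives a closed subset $W'\subset V'$. Put $W=W'\cup(T_n\setminus V')$.
It is closed in $T_n$, and it is admissible since $\square^n\times X\to T_n$ is finite.
\end{proof}

\section{Proof of the main theorem}\label{section:ML}
We apply Corollary~\ref{cor:move} twice: on $T_n$ to produce cycles, and on an open
subset of $T_{n+1}$ to produce the relations among them.

\subsection{Surjectivity}
Let $\alpha\in P_n$. By Corollary~\ref{cor:move} with $V=T_n$, and by
\eqref{eqn:Phi-id}, the class $\alpha$ vanishes outside an admissible subset $W$. By
\eqref{eqn:loc} and Lemma~\ref{lem:purity}, we get $\alpha=[z]$ for a cycle
$z\in\un z^q_\sW(X|C,n)_\Q$ which is periodic in all coordinates.

Let $r_i$ be the pull-back by the map $\square^n\to\square^n$ which sets $t_i$ equal to
$0$. These operators are commuting idempotents which preserve periodicity. On classes,
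$r_i$ induces the pull-back by the map which sets $t_i$ equal to $\nu$, and this kills
$P_n$. The cycle $z'=\prod_i(1-r_i)z$ is periodic and has $\partial_i^0z'=0$ for all $i$.
So it is strict, and $\cl(z')=\alpha$.

\subsection{Injectivity}
Let $z$ be a strict $\Q$-cycle with $[z]=0$. View it as an element of $H^{2q}_Z(T_n)$,
where $Z\subset T_n$ is admissible. By \eqref{eqn:loc}, there is a class
\[
\beta\in H^{2q-1}(T_n\setminus Z|C_n)\quad\text{with}\quad\delta\beta=z.
\]
The closed subset $\nu\times Z$ of $T_{n+1}=\sN\times T_n$ is admissible. Let $V$ be its
complement, so that $V_\nu=T_n\setminus Z$. Apply Corollary~\ref{cor:move} to
$\sigma(\beta)\in H^{2q}(V|C_{n+1})$. We obtain an integer $e$ and an admissible subset
$W\subset T_{n+1}$ such that $(\Phi^e)^*\sigma(\beta)$ vanishes on
$V'=T_{n+1}\setminus W$.

Let $\beta'\in H^{2q-1}(V'_\nu|C_n)$ be the restriction of $(\Phi^e)^*\beta$. Since $\phi$
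fixes $0$ and $1$, the map $\Phi^e:V'\to V$ is compatible with the sequences of
Lemma~\ref{lem:MV}. Hence $\sigma(\beta')=0$. By exactness, there is a class
\[
\eta\in H^{2q-1}(\wt V'|I\times C_n)\quad\text{with}\quad i_0^*\eta-i_1^*\eta=\beta'.
\]
The complement of $\wt V'$ in $\square\times T_n$ is admissible. So by
Lemma~\ref{lem:purity}, the class $w=\delta\eta$ is an element of
$\un z^q_\sW(X|C,n+1)_\Q$ which is periodic in the last $n$ coordinates. The naturality of
\eqref{eqn:loc} gives
\[
\partial_1^0w-\partial_1^1w=\delta\beta'=(\Phi^e)^*z.
\]
The other faces of $w$ cancel in pairs, so $\partial w=-(\Phi^e)^*z$. By
Lemma~\ref{lem:Phi}, the cycle $z$ represents zero in $\CH^q_\sW(X|C,n)_\Q$. This
completes the proof of Theorem~\ref{thm:main}.\hfill$\square$

\section{Applications to cycles and relative $K$-theory}\label{section:App}
We return to an arbitrary $k$ and a conjugation-stable $\Sigma$. In this section, $C$ is
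an archimedean modulus on $X$.

\begin{thm}[Moving lemma]\label{thm:ML}
$(1)$ For every $\sW$, the inclusion
\[
z^q_\sW(X|C,\bullet)_\Q\hookrightarrow z^q(X|C,\bullet)_\Q
\]
is a quasi-isomorphism.

$(2)$ The inclusion into Bloch's complex fits into a long exact sequence
\begin{multline*}
\cdots\to H_B^{2q-n-1}(C)\to\CH^q(X|C,n)_\Q\to\CH^q(X,n)_\Q\to H_B^{2q-n}(C)\to\cdots\\
\cdots\to\CH^q(X|C,0)_\Q\to\CH^q(X)_\Q\to H_B^{2q}(C).
\end{multline*}
In particular, a class in $\CH^q(X,n)_\Q$ has a representative which misses $I^n\times C$
if and only if its Betti class vanishes on $C$.
\end{thm}
\begin{proof}
The target of $\cl$ does not depend on $\sW$, which gives $(1)$. For $(2)$, apply
Theorem~\ref{thm:main} to $C$ and to the empty modulus, and use \eqref{eqn:rel}. The two
maps $\cl$ are compatible by their construction.
\end{proof}

\begin{cor}\label{cor:funct}
The groups $\CH^q(X|C,n)_\Q$ are contravariant for all morphisms $f:X\to X'$ with
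$f(C)\subset C'$, where $C'$ is an archimedean modulus on a smooth quasi-projective $X'$.
If $C\subset C'$ are archimedean moduli on $X$ and $H_B^*(C')\to H_B^*(C)$ is an
isomorphism, then so is $\CH^q(X|C',n)_\Q\to\CH^q(X|C,n)_\Q$.
\end{cor}
\begin{proof}
Both statements hold for the groups $H^{2q-n}(X|C)$.
\end{proof}

This differs from the additive case, where the groups grow with the modulus $m$
already for a point \cite{R}.

Now let $k=\C$. Let $KU(C)$ be the topological $K$-theory spectrum of $C$, that is, the
colimit of the spectra $KU(N)$ over the open neighborhoods $N$ of $C$. Put
\[
K(X|C)=\fib\left(K(X)\to KU(C)\right).
\]

\begin{thm}\label{thm:K}
For every $n\ge0$, there is an isomorphism
\[
K_n(X|C)_\Q\simeq\bigoplus_{q\ge0}\CH^q(X|C,n)_\Q.
\]
\end{thm}
\begin{proof}
The Chern character is an equivalence of motivic spectra
$KGL_\Q\simeq\bigoplus_{q\in\Z}\Sigma^{2q,q}H\Q$ \cite[\S14]{CD}. Its Betti realization
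is an equivalence $KU_\Q\simeq\bigoplus_{q\in\Z}\Sigma^{2q}H\Q$. Evaluating on $X$ and on
$C$ and taking fibers, we identify $K_n(X|C)_\Q$ with the sum over all weights $q$ of the
groups $H^{2q-n}(X|C)$. Those with $q<0$ vanish, since $n\ge0$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

We end with two geometric forms of the moving lemma for projective varieties.

\begin{cor}\label{cor:tube}
Let $X$ be smooth and projective over $\C$. Let $N$ be any Euclidean neighborhood of an
effective ample divisor $H$. Let $\alpha\in\CH^q(X,n)_\Q$, and assume that $\alpha$ is
homologically trivial if $n=0$. Then $\alpha$ has a representative whose part over $I^n$
lies in $I^n\times N$.
\end{cor}
\begin{proof}
By Example~\ref{exm:moduli}(1), there is an archimedean modulus $C$ in $X\setminus H$
which contains the complement of $N$. For $n>0$, the Betti class of $\alpha$ is a Hodge
class in $H^{2q-n}(X(\C),\Q(q))$. This Hodge structure is pure of weight $-n$, so the class
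vanishes. Now apply Theorem~\ref{thm:ML}(2).
\end{proof}

\begin{cor}\label{cor:real}
Let $X$ be smooth and projective over $\R$. If $q$ is odd, the cycles which have no real
point over the real cube form a subcomplex that is rationally quasi-isomorphic to
$z^q(X,\bullet)$. If $q$ is even, a class in $\CH^q(X,n)_\Q$ is represented by such a cycle
if and only if its Betti class vanishes in $H^{2q-n}(X(\R),\Q)$.
\end{cor}
\begin{proof}
Take $C=X(\R)$ as in Example~\ref{exm:moduli}(2). Conjugation acts trivially on $C$ and by
$(-1)^q$ on the coefficients. Now apply Theorem~\ref{thm:ML}(2).
\end{proof}

For $n=0$, the much finer question with integral coefficients is studied by Benoist
\cite{Ben}.

\section{Remarks and computations}\label{section:Rem}
\subsection{Integral coefficients}\label{subsection:integral}
Theorem~\ref{thm:ML}(2) fails over $\Z$. Totaro \cite{To} showed that the cycle class of a
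smooth complex variety $Y$ lifts naturally to $MU^*(Y(\C))\otimes_{MU^*}\Z$. He also found a
smooth projective $Y$ and a cycle whose class is non-zero in this group but zero in integral
cohomology. Pull this cycle back to an affine space bundle $X\to Y$ with $X$ affine. Let $C$
be as in Example~\ref{exm:moduli}(1), and so large that $C\subset X(\C)$ is a homotopy
equivalence. A cycle which misses $C$ has class zero in $MU^*(C)\otimes_{MU^*}\Z$. So our
cycle cannot be moved off $C$, although its integral Betti class vanishes.

\subsection{An example}
Let $X=\Spec\C$ and let $C$ be its point. Theorem~\ref{thm:ML} gives an exact sequence
\[
0\to2\pi i\,\Q\to\CH^1(X|C,1)_\Q\to\C^\times\otimes\Q\to0.
\]
An admissible cycle is the divisor of a rational function $f$ on $\square$ with no zero or
pole on $I$. The assignment ${\rm div}(f)\mapsto\int_0^1df/f$ kills boundaries by Stokes'
theorem. It maps onto $\C$, and it lifts the map ${\rm div}(f)\mapsto f(1)/f(0)$ to
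$\C^\times$. Comparing with the exponential sequence, we get $\CH^1(X|C,1)_\Q\simeq\C$. So
the modulus condition turns the multiplicative group into the additive group, as it does
in \cite{BE}.

\subsection{A computation}
Let $k$ be a number field, let $\Sigma$ be the set of all its complex embeddings, and let
$q\ge2$. Write $\CH^q(k|\infty,n)$ for the groups attached to $X=\Spec k$ and $C=\Sigma$. They
are made of those cycles on $\square^n_k$ which miss the real cube under every embedding
of $k$.

Let $k_\R=k\otimes_\Q\R$, viewed as the conjugation-invariant part of $\C^\Sigma$. It contains
$H_B^0(\Sigma)$. Beilinson's regulator \cite{Be} lifts the Betti realization to a map from
$\sM(\Spec k)$ to the Deligne complex $\fib(H_B^0(\Sigma)\to k_\R)$. Taking the fibers of the
maps to $H_B^0(\Sigma)$ and composing with $\cl$, we obtain a regulator
\[
\rho:\CH^q(k|\infty,2q-1)\to k_\R.
\]
Its target is a vector space, with no periods divided out.

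\begin{thm}\label{thm:zeta}
For $q\ge2$, the group $\CH^q(k|\infty,n)$ is torsion unless $n=2q-1$. The regulator induces
an isomorphism
\[
\CH^q(k|\infty,2q-1)\otimes\R\xrightarrow{\ \sim\ }k_\R.
\]
Its determinant, with respect to $\Q$-bases of $\CH^q(k|\infty,2q-1)_\Q$ and of $k$, lies in
$\zeta_k(q)\cdot\Q^\times$.
\end{thm}
\begin{proof}
We use Borel's theorems \cite{Bo1, Bo2} in Beilinson's form (see \cite{Be}, and \cite{Bu}
for the comparison of the regulators). They say that $H^i(\Spec k)=0$ for $i\neq1$, and that
the regulator is an isomorphism
\[
H^1(\Spec k)\otimes\R\xrightarrow{\ \sim\ }k_\R/(H_B^0(\Sigma)\otimes\R).
\]
Moreover, its determinant lies in $\zeta_k(q)\cdot\Q^\times$, if the determinant line of the
target is given the rational structure $\det(k)\otimes\det(H_B^0(\Sigma))^{-1}$.

By Theorem~\ref{thm:main} and \eqref{eqn:rel}, the group $\CH^q(k|\infty,n)_\Q$ vanishes for
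$n\neq2q-1$, and there is an exact sequence
\[
0\to H_B^0(\Sigma)\to\CH^q(k|\infty,2q-1)_\Q\to H^1(\Spec k)\to0.
\]
Up to sign, $\rho$ restricts to the inclusion on the first term, and it induces Beilinson's
regulator on the last. The theorem follows.
\end{proof}

For $k=\Q$, the group $\CH^q(\Q|\infty,2q-1)$ thus has rank one for every $q\ge2$, and $\rho$
takes its non-torsion elements to non-zero rational multiples of $\zeta(q)$. For even $q$ this
is Euler's formula, and for odd $q$ it is Borel's.

\end{document}
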